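\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\nch}{\overline{\mathrm{ch}}}
\newcommand{\ptau}{{}^{\mathfrak p}\tau}
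\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A moving pole and P=W]{Hitchin fibrations, a moving pole,\\ and the P=W conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the P=W conjecture for $\mathrm{GL}_r$ in every rank and every genus $g\geq 2$. It contains the genus $2$ theorem of de~Cataldo, Maulik, and Shen. We let the Higgs field acquire a simple pole at a moving point, and make one Hecke modification there. This writes the weight grading as the commutator of an ample class with an operator defined over the Hitchin base, and relative Hard Lefschetz finishes the proof. No support theorem, compact hyper-K\"ahler geometry, or curious Hard Lefschetz theorem is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Perverse filtrations}
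All varieties are complex, and cohomology has rational coefficients. A proper morphism $h:M\to\Lambda$ of nonsingular varieties determines the increasing \emph{perverse filtration}
\[
P_kH^*(M)=\mathrm{Im}\bigl\{H^*(\Lambda,\ptau_{\leq k+\dim\Lambda}Rh_*\BQ_M)\to H^*(M)\bigr\}.
\]
For Hitchin fibrations this indexing agrees with that of \cite{dCHM,dCMS}.

\subsection{The P=W conjecture}
Fix a nonsingular connected projective curve $C$ of genus $g\geq2$, and coprime integers $r\geq1$ and $d$. Let $\CM_\Dol$ be the moduli space of stable Higgs bundles $(E,\theta:E\to E\otimes\Omega_C)$ of rank $r$ and degree $d$. The characteristic polynomial of $\theta$ defines the Hitchin fibration, and hence a perverse filtration on $H^*(\CM_\Dol)$. Non-abelian Hodge theory \cite{Sim,HT} identifies this ring with the cohomology of the corresponding twisted character variety $\CM_B$, which carries a weight filtration. De~Cataldo, Hausel, and Migliorini conjectured the following statement and proved it in rank $2$ \cite{dCHM}.

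\begin{thm}[P=W]\label{main}
For all $g\geq2$, $r\geq1$, and $k\geq 0$,
\[
P_kH^*(\CM_\Dol)=W_{2k}H^*(\CM_B)=W_{2k+1}H^*(\CM_B).
\]
\end{thm}

The case $g=2$ is the main theorem of de~Cataldo, Maulik, and Shen \cite[Theorem 0.2]{dCMS}. Their results in higher genus are also consequences of Theorem \ref{main}. The general case was first proved in \cite{MS,HMMS}. Our aim is a simpler proof; Section \ref{earlier} compares it with the existing ones.

\subsection{Tautological classes}\label{taut}
It is convenient to fix the determinant. Choose $L\in\Pic^d(C)$, and let $M\subset\CM_\Dol$ be the locus where $\det E\simeq L$ and $\tr\theta=0$. It is nonsingular and connected of dimension $2R$, where $R=(r^2-1)(g-1)$. Its Hitchin fibration
\[
h:M\to\Lambda=\bigoplus_{i=2}^rH^0(C,\Omega_C^{\otimes i})
\]
is projective and surjective, and $\dim\Lambda=R$. The group $\Gamma=\Pic^0(C)[r]$ acts on $M$ over $\Lambda$. The algebra
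\[
V=H^*(M)^\Gamma
\]
is the cohomology of the $\mathrm{PGL}_r$ moduli space. It has a perverse filtration coming from $h$, and a mixed Hodge structure coming from the $\mathrm{PGL}_r$ character variety.

The space $\CM_\Dol$ is the quotient of $M\times T^*\Pic^0(C)$ by $\Gamma$. There is a matching description of $\CM_B$, with $(\BC^*)^{2g}$ as the second factor. These give $H^*(\CM_\Dol)=V\otimes H^*(\Pic^0(C))$, with filtrations
\begin{equation}\label{kunneth}
P_k=\bigoplus_jP_{k-j}V\otimes H^j(\Pic^0(C)),\qquad
W_k=\bigoplus_jW_{k-2j}V\otimes H^j(\Pic^0(C));
\end{equation}
see \cite[Section 2.4]{dCHM} and \cite[Theorem 2.2.12]{HRV}. So it suffices to compare $P$ and $W$ on $V$. For $r=1$ the variety $M$ is a point, and we assume $r\geq2$ from now on.

For a rank $r$ vector bundle $\CE$ on a product $C\times S$, put
\[
\nch(\CE)=\mathrm{ch}(\CE)\exp\bigl(-c_1(\CE)/r\bigr).
\]
This class does not change when $\CE$ is tensored with a line bundle. For $\gamma\in H^i(C)$ and $k\geq2$, the associated \emph{tautological class} is
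\begin{equation}\label{tautclass}
c(\gamma,k)=\int_\gamma\nch_k(\CE):=\pr_{S*}\bigl(\pr_C^*\gamma\cup\nch_k(\CE)\bigr)\in H^{2k-2+i}(S).
\end{equation}
For a universal bundle on $C\times M$, we have the following two results. They are stated in this form in \cite[Theorem 2.1]{MS}.

\begin{thm}[Markman \cite{Mar}, Shende \cite{She}]\label{input}
\leavevmode
\begin{enumerate}
\item[(a)] The classes $c(\gamma,k)$ generate the algebra $V$.
\item[(b)] On the character variety, $c(\gamma,k)$ lies in $W_{2k}\cap F^k\cap\overline F^k$.
\end{enumerate}
\end{thm}

Let $V_k$ be the span of the products $\prod_ic(\gamma_i,k_i)$ with $\sum_ik_i=k$. By (b) it is a Hodge substructure of type $(k,k)$. Together with (a), this gives
\begin{equation}\label{weights}
V=\bigoplus_kV_k,\qquad W_{2k}V=W_{2k+1}V=\bigoplus_{j\leq k}V_j.
\end{equation}
We need nothing more about the character variety. Let $\sN$ be the derivation of $V$ that acts on $V_k$ as multiplication by $k$, and let $\se$ be the cup product with
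\[
\eta=c(1,2)\in H^2(M).
\]
We deduce Theorem \ref{main} from the following result.

\begin{thm}\label{lowering}
There are a linear map $\sff:V\to V$ and a number $c_0\in\BQ$ such that
\begin{enumerate}
\item[(a)] $\sff(P_kV)\subset P_{k-2}V$ for all $k$, and
\item[(b)] $[\se,\sff]=\sN-c_0$.
\end{enumerate}
\end{thm}

\subsection{Idea of the proof}
Allow $\theta$ a simple pole at a variable point $p\in C$, with residue eigenvalues $t\lambda_1,\dots,t\lambda_r$ for a fixed generic $\lambda$. For $t\neq0$, the residue theorem forbids invariant subbundles. We may therefore twist one eigenline of $\theta$ near $p$ by $\CO(p)$ and another by $\CO(-p)$ without losing stability. This is an automorphism of the moduli space over its Hitchin base. Its action on tautological classes is unipotent, and the logarithm is an explicit derivation $\partial$.

At $t=0$ the moduli space contains a flag bundle $Y$ over $C\times M$. Write $\iota$ for its inclusion and $\rho:Y\to M$ for the projection. Up to a scalar,
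\begin{equation}\label{formula}
\sff=\rho_*\,\iota^*\,\partial^2\,\iota_*\,\rho^*.
\end{equation}
Property (a) holds because this operator has degree $-2$ and is defined over the Hitchin base. Property (b) comes from the Leibniz rule.

Besides Theorem \ref{input}, which is also the starting point of \cite{dCMS}, we use only the basic theory of the moduli spaces, resolution of singularities, and the decomposition and relative Hard Lefschetz theorems for $h$.

\subsection{Relation to earlier work}\label{earlier}
The proof in \cite{dCMS} passes through moduli of sheaves on abelian surfaces, their monodromy operators, and Hilbert schemes of points. Maulik and Shen \cite{MS} use vanishing cycles, global Springer theory, and a support theorem. Maulik, Shen, and Yin \cite{MSY} use Fourier--Mukai duality for compactified Jacobians and Ng\^o's support theorem. Wang, Wang, and Yu \cite{WWY} derive the multiplicativity of $P$ from Ng\^o's freeness theorem, which gives P=W through \cite[Theorem 0.6]{dCMS}. These last three routes also need Mellit's curious Hard Lefschetz theorem \cite{Mel}.

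Two other proofs are closer to ours. The strategy of locating $P$ by a lowering operator made from Hecke modifications is due to Hausel, Mellit, Minets, and Schiffmann \cite{HMMS}. So is the use, for this problem, of generic residues and of the correspondence given by the zero-residue locus. They extract their operator, by a sequence of degenerations, from the algebra of all punctual Hecke operators on a surface. Here a single automorphism replaces that algebra.

An operator of the shape \eqref{formula} appears already in the work of Su \cite{Su}, which treats all reductive groups. There one also adds a flag at a moving point, applies the square of a logarithm, removes the flag, and integrates over $C$. Su's logarithm is that of a monodromy of character varieties. Its compatibility with $P$ is the hardest step, and is proved by degenerating flat connections to Higgs fields with analytic estimates. The conclusion then uses a double commutator identity and curious Hard Lefschetz. We simplify this scheme for $\mathrm{GL}_r$ in two ways. Our logarithm comes from an algebraic map preserving the characteristic polynomial, so its compatibility with $P$ is formal. We also compute the single commutator $[\se,\sff]$, which makes curious Hard Lefschetz unnecessary.

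Lattice symmetries of Hitchin systems with a moving flag, and their commutation with Chern classes, go back to Yun \cite{Yun}; Lemma \ref{hecke} is an elementary formula of this kind. The trivial normal bundle argument in Section \ref{special} is taken from \cite[Section 4.3]{dCMS}. Finally, P=W for $\mathrm{SL}_r$ in composite rank is announced in \cite{OAI}. We have seen only the abstract of that preprint and make no comparison with its method.

\subsection{Outline of paper}
Section \ref{sec1} shows that an operator as in Theorem \ref{lowering} determines the perverse filtration. Section \ref{sec2} constructs the derivation $\partial$. Section \ref{sec3} studies \eqref{formula} and completes the proofs.

\section{Perverse filtrations}\label{sec1}

\subsection{Overview}
We record three standard properties of the perverse filtration, and combine them with a classical trace argument.

\subsection{Three properties}
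\begin{enumerate}
\item[(P1)] \emph{A map induced by a morphism $Rh_*\BQ_M\to Rh_*\BQ_M[m]$ sends $P_k$ to $P_{k+m}$.} This is the functoriality of truncation. In particular $\se(P_kV)\subset P_{k+2}V$.

\item[(P2)] \emph{The class $1$ lies in $P_0$ and not in $P_{-1}$.} Indeed, $\ptau_{>R}Rh_*\BQ_M$ has cohomology sheaves only in positive degrees, and $\ptau_{<R}Rh_*\BQ_M$ vanishes on the dense open set over which $h$ is smooth.

\item[(P3)] \emph{The map $\se^j:\Gr^P_{R-j}V\to\Gr^P_{R+j}V$ is bijective for all $j\geq0$.} By Theorem \ref{input}(a) and the degrees in \eqref{tautclass}, the class $\eta$ spans $V\cap H^2(M)$. This space contains the sum of the $\Gamma$-translates of an ample class. Hence $\eta$ is a nonzero multiple of an ample class. The claim is now the $\Gamma$-invariant part of the relative Hard Lefschetz theorem \cite{BBD,dCM}.
\end{enumerate}

\subsection{Lowering operators}

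\begin{prop}\label{criterion}
If $\sff$ and $c_0$ satisfy (a) and (b) of Theorem \ref{lowering}, then $c_0=R$ and $P_kV=\bigoplus_{j\leq k}V_j$ for all $k$.
\end{prop}

\begin{proof}
By (P1), the operator $\sN=[\se,\sff]+c_0$ preserves $P$. So $\se,\sff,\sN$ induce operators of degrees $2,-2,0$ on $\Gr^PV$, which we denote by the same letters. Let $\sN'$ act on $\Gr^P_kV$ as multiplication by $k$. By (P3), the pair $(\se,\sN'-R)$ extends to an $\mathfrak{sl}_2$-triple. Thus $[\se,\sff']=\sN'-R$ for some operator $\sff'$ on $\Gr^PV$. Put
\[
u=[\se,\sff-\sff']=\sN-\sN'+R-c_0.
\]
Since $\eta\in V_2$, we have $[\sN,\se]=2\se=[\sN',\se]$. Hence $u$ commutes with $\se$, and
\[
\tr(u^2)=\tr\,[\se,(\sff-\sff')u]=0.
\]
The operators $\sN$ and $\sN'$ commute and are diagonalizable over $\BQ$, so $u$ is diagonalizable over $\BQ$. Therefore $u=0$.

By (P2), the class $1$ gives a nonzero vector killed by both $\sN$ and $\sN'$. So $c_0=R$, and $\sN$ acts on $\Gr^P_kV$ as multiplication by $k$. It follows that $P_kV$ is the sum of the eigenspaces of $\sN$ with eigenvalue at most $k$.
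\end{proof}

\section{Higgs bundles with a moving pole}\label{sec2}

\subsection{Overview}
We construct a smooth family $X\to\BA^1$ and an automorphism of its restriction to $\BA^1\setminus0$. We compute the effect of this automorphism on tautological classes, and then pass to the fiber over $0$. Throughout, we set
\[
n=\binom r2,\qquad\lambda=(\lambda_1,\dots,\lambda_r)=(1,2,\dots,r-1,-n).
\]
The $\lambda_i$ are distinct and sum to zero, and no nonempty proper subset of them sums to zero.

\subsection{The moduli space}
Let $M'$ be the moduli space of triples $(p,E,\theta)$, where $p\in C$ and
\[
\theta:E\to E\otimes\Omega_C(p)
\]
is a stable pair of rank $r$ with $\det E\simeq L$ and $\tr\theta=0$. Stability means the usual slope inequality for $\theta$-invariant subbundles. Let $\Lambda'\to C$ be the vector bundle with fibers $\bigoplus_{i=2}^rH^0(C,\Omega_C(p)^{\otimes i})$. The characteristic polynomial defines a proper morphism $M'\to\Lambda'$.

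For a fixed twisting line bundle, the existence of the moduli space and this properness are proved by Nitsure \cite{Nit}. The case of a moving point follows. Indeed, fix a line bundle $H$ of large degree. For $p$ in a small open set $U\subset C$, choose embeddings $\Omega_C(p)\hookrightarrow H$ depending algebraically on $p$. Then $M'|_U$ is a closed subscheme of the product of $U$ with the moduli space of stable $H$-twisted pairs, and these schemes glue. Since $\gcd(r,d)=1$, the usual normalization by determinant line bundles \cite[Section 4.6]{HL} gives a universal bundle $\CE$ on $C\times M'$.

Let $X$ parametrize a point of $M'$, a scalar $t\in\BA^1$, and a full flag $0=F_0\subset\dots\subset F_r=E_p$ such that
\[
(\res_p\theta-t\lambda_i)F_i\subset F_{i-1},\qquad 1\leq i\leq r.
\]
It is closed in a flag bundle over $M'\times\BA^1$, so the morphism
\[
q:X\to\Lambda'\times\BA^1
\]
is proper. Write $q_0:X_0\to\Lambda'$ for its restriction to $t=0$, and put $X^\circ=X\setminus X_0$.

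Let $L_i=F_i/F_{i-1}$ be the universal line bundles on $X$, and regard $p$ as a morphism $X\to C$. In $H^*(X)$ we have the classes $c(\gamma,k)$ of \eqref{tautclass}, the classes $p^*\gamma$, and
\[
x_i=c_1(L_i)-\frac1r\sum_jc_1(L_j),\qquad\omega=p^*c_1(T_C).
\]
We keep the same symbols for their restrictions, and again write $\eta=c(1,2)$.

The locus $Y\subset X_0$ where $\res_p\theta=0$ is the full flag bundle of the universal bundle on $C\times M$. We name the maps
\[
\iota:Y\hookrightarrow X_0,\qquad\pi:Y\to C\times M,\qquad\rho=\pr_M\circ\pi:Y\to M.
\]

\begin{lem}\label{smooth}
The morphism $t:X\to\BA^1$ is smooth. The subvariety $Y\subset X_0$ has codimension $n$, and its class is
\[
\epsilon=\prod_{i<j}(x_i-x_j).
\]
\end{lem}

\begin{proof}
Let $M''\to M'$ be the $\mathrm{PGL}_r$-torsor of bases of $E_p$ up to a common scalar. We claim that
\[
(p,\res):M''\to C\times\mathfrak{sl}_r
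\]
is smooth. Consider the problem of lifting a family of framed pairs along a small extension of Artin rings, with the lifts of the point and the residue prescribed. Lifts exist locally on $C$. Changes of trivialization must preserve the frame, and changes of $\theta$ must preserve the residue. So the obstruction to a global lift lies in $\BH^2$ of the complex
\[
\End_0(E)(-p)\xrightarrow{[\theta,-]}\End_0(E)\otimes\Omega_C,
\]
where $\End_0$ is the sheaf of traceless endomorphisms. By Serre duality this group is dual to $\BH^0$ of
\[
\End_0(E)\xrightarrow{[\theta,-]}\End_0(E)\otimes\Omega_C(p).
\]
The latter vanishes, since a stable pair has only scalar endomorphisms. This proves the claim.

Let $B\subset\mathrm{PGL}_r$ be the upper triangular subgroup and $\mathfrak n$ the space of strictly upper triangular matrices. View $\lambda$ as a diagonal matrix. Then
\[
X=\res^{-1}(\BC\lambda\oplus\mathfrak n)/B,\qquad X_0=\res^{-1}(\mathfrak n)/B,\qquad Y=\res^{-1}(0)/B.
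\]
By the claim, $t$ is smooth, and $Y$ is the transverse zero locus of a section of the bundle on $X_0$ associated with $\mathfrak n$. That bundle is filtered by the line bundles $L_i\otimes L_j^\vee$ with $i<j$, so its top Chern class is $\epsilon$.
\end{proof}

\subsection{A Hecke modification}
Suppose that $\theta:E\to E\otimes\Omega_C(p)$ has residue eigenvalues $t\lambda_1,\dots,t\lambda_r$ with $t\neq0$. Then there is a unique flag as above. Moreover, $(E,\theta)$ is automatically stable. Indeed, the trace of $\theta$ on a nonzero proper invariant subbundle would be a $1$-form whose only pole is at $p$. Its residue would be a nonempty proper subsum of the $t\lambda_i$, hence nonzero, contradicting the residue theorem.

Let $D\subset C\times X^\circ$ be the graph of $p$. By Hensel's lemma, the completion of $\CE$ along $D$ splits uniquely into $\theta$-invariant line bundles $\CL_1,\dots,\CL_r$, with residue $t\lambda_i$ on $\CL_i$. We have $\CL_i|_D\simeq L_i$. For $m\in\BZ$, let $\CE_m$ be the vector bundle between $\CE(-|m|D)$ and $\CE(|m|D)$ whose completion along $D$ is
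\[
\CL_1(mD)\oplus\CL_2(-mD)\oplus\CL_3\oplus\dots\oplus\CL_r.
\]
It has the same determinant as $\CE$. The field $\theta$ acts on it with a simple pole and the same characteristic polynomial. By the previous paragraph, $(\CE_m,\theta)$ is a family of stable pairs, so it defines a morphism $X^\circ\to X^\circ$. These morphisms form an action of $\BZ$. They are thus the powers $\sigma^m$ of an automorphism
\[
\sigma:X^\circ\to X^\circ,\qquad q\circ\sigma=q.
\]

\begin{lem}\label{hecke}
For $m\geq0$, the map $(\sigma^m)^*$ fixes $p^*\gamma$ and $x_3,\dots,x_r$. It sends $x_1$ to $x_1+m\omega$, it sends $x_2$ to $x_2-m\omega$, and it sends $c(\gamma,k)$ to
\[
c(\gamma,k)+m\,p^*\gamma\,\frac{x_1^{k-1}-x_2^{k-1}}{(k-1)!}
+\frac{m^2}{2}\,p^*\gamma\;\omega\,\frac{x_1^{k-2}+x_2^{k-2}}{(k-2)!}.
\]
\end{lem}

\begin{proof}
The pullback of $\CE$ by $\mathrm{id}\times\sigma^m$ is $\CE_m$, up to a line bundle from $X^\circ$ that affects none of these classes. The assertions about $p^*\gamma$ and the $x_i$ follow from $p\circ\sigma=p$ and $\CO(D)|_D=p^*T_C$.

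The quotient $\CE_m/(\CE\cap\CE_m)$ is filtered by the sheaves $L_1\otimes\CO(jD)|_D$ with $1\leq j\leq m$. The quotient $\CE/(\CE\cap\CE_m)$ is filtered by the sheaves $L_2\otimes\CO(-jD)|_D$ with $0\leq j<m$. In $K$-theory the sums telescope:
\[
[\CE_m]-[\CE]=[L_1]\bigl([\CO(mD)]-1\bigr)+[L_2]\bigl([\CO(-mD)]-1\bigr).
\]
Put $\delta=[D]$. Since $c_1(\CE_m)=c_1(\CE)$ and $\delta\,c_1(\CE)=\delta\sum_jc_1(L_j)$, we get
\[
\nch(\CE_m)-\nch(\CE)=e^{x_1}(e^{m\delta}-1)+e^{x_2}(e^{-m\delta}-1).
\]
Now $\delta^2=\delta\omega$ and $\omega^2=0$, so $e^{\pm m\delta}-1=\delta(\pm m+m^2\omega/2)$. Take the part of degree $2k$, and use $\int_\gamma\delta=p^*\gamma$.
\end{proof}

\subsection{Specialization}\label{special}
Let $A\subset H^*(X_0)$ be the subalgebra generated by the classes $p^*\gamma$, $x_i$, and $c(\gamma,k)$.

\begin{prop}\label{derivation}
There is an endomorphism of $Rq_{0*}\BQ_{X_0}$ whose action on $H^*(X_0)$ restricts to a derivation $\partial:A\to A$ with
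\begin{gather*}
\partial(p^*\gamma)=0,\qquad\partial x_1=\omega,\qquad\partial x_2=-\omega,\qquad\partial x_i=0\quad(i\geq3),\\
\partial c(\gamma,k)=p^*\gamma\,\frac{x_1^{k-1}-x_2^{k-1}}{(k-1)!}.
\end{gather*}
\end{prop}

\begin{proof}
Take the closure of the graph of $\sigma$ in $X\times_{\Lambda'\times\BA^1}X$. Let $Z$ be a resolution of it that is an isomorphism over the graph. The projections $z_1,z_2:Z\to X$ are proper and satisfy $qz_1=qz_2$. As $Z$ and $X$ are nonsingular of the same dimension, the pullback and Gysin maps define an endomorphism $z_{1*}z_2^*$ of $Rq_*\BQ_X$. Over $t\neq0$ it is $\sigma^*$. By proper base change, its restriction to $t=0$ is an endomorphism $\sT$ of $Rq_{0*}\BQ_{X_0}$.

We claim that for $u,v\in H^*(X)$,
\begin{equation}\label{transfer}
\sigma^*(u|_{X^\circ})=v|_{X^\circ}\quad\Longrightarrow\quad\sT(u|_{X_0})=v|_{X_0}.
\end{equation}
Indeed, $z_{1*}z_2^*u-v$ vanishes on $X^\circ$. By the Gysin sequence it equals $\nu_*w$ for some $w\in H^*(X_0)$, where $\nu:X_0\hookrightarrow X$ is the inclusion. By Lemma \ref{smooth}, $X_0$ is a nonsingular divisor with trivial normal bundle. So $\nu^*\nu_*w=0$, which proves \eqref{transfer}.

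Let $u\in H^*(X)$ be given as a polynomial in the classes $p^*\gamma$, $x_i$, $c(\gamma,k)$. Let $u_m\in H^*(X)$ be the result of substituting the expressions of Lemma \ref{hecke} into this polynomial. Then $\sigma^*(u_m|_{X^\circ})=u_{m+1}|_{X^\circ}$, so \eqref{transfer} gives
\[
\sT^m(u|_{X_0})=u_m|_{X_0},\qquad m\geq0.
\]
Hence $\sT$ restricts to an algebra endomorphism of the finite-dimensional algebra $A$, and $\sT^m|_A$ is a polynomial function of $m$. Its $j$-th finite difference at $m=0$ is $(\sT-1)^j|_A$, so $\sT|_A$ is unipotent.

Put $\partial=\log(\sT|_A)$. This is a polynomial in $\sT|_A$, so it comes from an endomorphism of $Rq_{0*}\BQ_{X_0}$. It is also the coefficient of $m$ in $\sT^m|_A=\exp(m\partial)$. Taking this coefficient in $\sT^m(ab)=\sT^m(a)\sT^m(b)$ shows that $\partial$ is a derivation. Taking it in Lemma \ref{hecke} gives the stated values.
\end{proof}

\section{The lowering operator}\label{sec3}

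\subsection{Overview}
We check that \eqref{formula} defines an operator on $V$ and that it lowers $P$ by two. We then compute its commutator with $\se$.

\subsection{Construction}
The classical formula for integration along a flag bundle \cite{Bri} states that, for a polynomial $F$ in $x_1,\dots,x_r$,
\begin{equation}\label{flag}
\pi_*F=(-1)^n\sum_{w\in\mathfrak S_r}w(F/\epsilon).
\end{equation}
Here $(-1)^n\epsilon$ is the top Chern class of the relative tangent bundle. The right side is a symmetric polynomial, and it is read as a class on $C\times M$ through
\begin{equation}\label{powersums}
\sum_ix_i=0,\qquad\sum_ix_i^k=k!\,\nch_k(\CE).
\end{equation}

Put $I=\rho_*\iota^*:H^*(X_0)\to H^{*-2n-2}(M)$. By a \emph{lift} of $\alpha\in V$ we mean a class $a\in A$ with $\iota^*a=\rho^*\alpha$. The class $c(\gamma,k)$ on $X_0$ is a lift of $c(\gamma,k)$ on $M$, so lifts exist by Theorem \ref{input}(a). For any lift $a$ of $\alpha$ and any $b\in A$, Lemma \ref{smooth} and the projection formula give
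\begin{equation}\label{projection}
\iota_*\rho^*\alpha=\epsilon a,\qquad I(ba)=I(b)\,\alpha,\qquad I(ab)=\alpha\,I(b).
\end{equation}
By \eqref{flag}, \eqref{powersums}, and \eqref{projection}, we have $\iota_*\rho^*(V)\subset A$ and $I(A)\subset V$. We can therefore define
\[
\sff_0=\rho_*\iota^*\partial^2\iota_*\rho^*:V\to V,\qquad\sff_0(\alpha)=I\bigl(\partial^2(\epsilon a)\bigr).
\]

\begin{prop}\label{bound}
We have $\sff_0(P_kV)\subset P_{k-2}V$ for all $k$.
\end{prop}

\begin{proof}
Let $\kappa:C\times\Lambda\hookrightarrow\Lambda'$ be the natural closed embedding, and put $K=R(\mathrm{id}\times h)_*\BQ_{C\times M}$. We have $q_0\circ\iota=\kappa\circ(\mathrm{id}\times h)\circ\pi$. So the pullback and Gysin maps, together with Proposition \ref{derivation}, give morphisms of complexes on $\Lambda'$:
\[
\kappa_*K\xrightarrow{\ \iota_*\pi^*\ }Rq_{0*}\BQ_{X_0}[2n]
\xrightarrow{\ \partial^2\ }Rq_{0*}\BQ_{X_0}[2n]
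\xrightarrow{\ \pi_*\iota^*\ }\kappa_*K.
\]
Since $\kappa_*$ is fully faithful, the composite comes from an endomorphism of $K$. Push it forward to $\Lambda$, precompose with $\pr_M^*$, and postcompose with $\pr_{M*}$. The result is a morphism
\[
Rh_*\BQ_M\to Rh_*\BQ_M[-2]
\]
that induces $\sff_0$ on $V$. Now apply (P1).
\end{proof}

\subsection{The commutator}
Put $s=(-1)^n\,2r\,(r-2)!$, a nonzero integer.

\begin{prop}\label{commutator}
We have $[\sff_0,\se]=2s(\sN-c_0)$ for some $c_0\in\BQ$.
\end{prop}

\begin{proof}
Put $y=x_1-x_2$. Proposition \ref{derivation} gives $\partial\eta=y$ and $\partial^2\eta=2\omega$. Let $a$ be a lift of $\alpha\in V$. By \eqref{projection} and the Leibniz rule,
\begin{align*}
[\sff_0,\se]\,\alpha
&=I\bigl(\partial^2(\eta\epsilon a)-\eta\,\partial^2(\epsilon a)\bigr)\\
&=I\bigl(2y\,\partial(\epsilon a)+2\omega\epsilon a\bigr)\\
&=2I(\epsilon y\,\partial a)+2I(y\,\partial\epsilon+\omega\epsilon)\,\alpha.
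\end{align*}
The class $y\,\partial\epsilon+\omega\epsilon$ has degree $2n+2$. Its image under $I$ thus lies in $H^0(M)=\BQ$, and we write it as $-sc_0$.

It follows that $\mathsf D(\alpha)=I(\epsilon y\,\partial a)$ does not depend on the lift $a$. A product of lifts is a lift of the product, so \eqref{projection} shows that $\mathsf D$ is a derivation of $V$. It remains to check that $\mathsf D=s\sN$ on the generators. By \eqref{flag} and \eqref{powersums},
\begin{align*}
\pi_*\bigl(\epsilon y\,(x_1^{k-1}-x_2^{k-1})\bigr)
&=(-1)^n(r-2)!\sum_{i,j}(x_i-x_j)(x_i^{k-1}-x_j^{k-1})\\
&=s\sum_ix_i^k=s\,k!\,\nch_k(\CE).
\end{align*}
With the value of $\partial c(\gamma,k)$ from Proposition \ref{derivation}, this yields
\[
\mathsf D\,c(\gamma,k)=\frac{s\,k!}{(k-1)!}\int_\gamma\nch_k(\CE)=s\,k\,c(\gamma,k).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{lowering}}
By Propositions \ref{bound} and \ref{commutator}, the operator $\sff=-\sff_0/(2s)$ satisfies Theorem \ref{lowering}. Proposition \ref{criterion} and \eqref{weights} then give
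\[
P_kV=\bigoplus_{j\leq k}V_j=W_{2k}V=W_{2k+1}V,
\]
and Theorem \ref{main} follows from \eqref{kunneth}.\qed

\begin{rmk}
The constant $c_0$ provides a check on the calculation. Formula \eqref{flag} gives
\[
I(\omega\epsilon)=s(r-1)(1-g),\qquad I(y\,\partial\epsilon)=s\,r(r-1)(1-g).
\]
Hence $c_0=(r^2-1)(g-1)=R$, which is the value forced by Proposition \ref{criterion}.
\end{rmk}

\end{document}
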